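\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Al}{\mathfrak A}
\newcommand{\Di}{\mathfrak D}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\End}{End}

\title[Quotients of the Ap\'ery-Fermi $K3$ surfaces]{Finite symplectic groups of the Ap\'ery-Fermi $K3$ surfaces and their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertin and Lecacheux proved that a translation by a $2$-torsion section on a generic member $Y_k$ of the Ap\'ery-Fermi pencil has one of two $K3$ surfaces as its quotient. We replace the translation by an arbitrary finite group of symplectic automorphisms. Up to conjugacy there are exactly $13$ non-trivial such groups, all contained in an octahedral group or a dihedral group of order $12$. They give exactly $10$ quotient surfaces, whose transcendental lattices we compute. We then solve the same problem for every $K3$ surface with transcendental lattice $U\oplus\langle 2d\rangle$.
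\end{abstract}

\maketitle

\section{Introduction}

The members $Y_k$ of the Ap\'ery-Fermi pencil are the complex $K3$ surfaces birational to
\[x+\frac1x+y+\frac1y+z+\frac1z=k .\]
We call $Y_k$ generic if its Picard number is $19$. By Peters and Stienstra \cite{PS}, its transcendental lattice is then $U\oplus\langle12\rangle$, where $U$ is the hyperbolic plane.

Bertin and Lecacheux \cite[Theorem 1.1]{BL} showed that the quotient of a generic $Y_k$ by the translation by a $2$-torsion section is either a Kummer surface $K_k$, with transcendental lattice $U(2)\oplus\langle24\rangle$, or a surface $S_k$, with transcendental lattice $\langle-2\rangle\oplus\langle2\rangle\oplus\langle6\rangle\simeq U(2)\oplus\langle6\rangle$. In \cite{BL1} they found that the $3$-torsion sections lead to $U(3)\oplus\langle4\rangle$. Both proofs treat the elliptic fibrations one at a time. These fibrations were counted up to automorphisms by Festi and Veniani \cite{FV}, and Shimada \cite{Sh} gave generators and relations for $\Aut(Y_k)$.

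Torsion sections are not the only source of quotients. For a finite group $G$ of automorphisms of a $K3$ surface $X$, the minimal resolution $X_G$ of $X/G$ is a $K3$ surface exactly when $G$ is symplectic. It is therefore natural to ask for all the finite symplectic groups of $Y_k$ and all their quotients. Nikulin \cite{N1} and Hashimoto \cite{Ha} give a lattice criterion for an abstract group to act on a given surface. As far as we know, the conjugacy classes and the quotients have not been determined for $Y_k$.

We write $C_n$ and $\Di_n$ for the cyclic and dihedral groups of order $n$, $V=C_2\times C_2$, and $I(n)=\langle n\rangle\oplus\langle-n\rangle$. When $T_X=U\oplus\Z v$, we define the positive integer $h=h(G)$ by
\[v\cdot H^2(X,\Z)^G=h\Z .\]

\begin{theorem}\label{th1}
Let $X=Y_k$ be generic.
\begin{enumerate}
\item The non-trivial finite symplectic subgroups of $\Aut(X)$ form exactly $13$ conjugacy classes. They give exactly $10$ surfaces $X_G$ up to isomorphism. The classes and the transcendental lattices are listed in Table \ref{T1}.
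\item Each of these groups is conjugate to a subgroup of one of the following two:
\begin{itemize}
\item the group $\Sy_4$ of substitutions of determinant $1$ which permute and invert $x,y,z$;
\item a group $\Di_{12}$ containing the translation by a $6$-torsion section of the fibration $\#20$ of \cite{BL}.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{table}[ht]\footnotesize
\[
\begin{array}{|c|c|c|c||c|c|c|c|}\hline
G&h&\text{classes}&T_{X_G}&G&h&\text{classes}&T_{X_G}\\\hline
C_2&1&1&U(2)\oplus\langle24\rangle&\Sy_3&6&1&U(6)\oplus\langle2\rangle\\
C_2&2&1&U(2)\oplus\langle6\rangle&V&2&2&I(2)\oplus\langle12\rangle\\
C_3&3&1&U(3)\oplus\langle4\rangle&\Di_8&4&1&I(4)\oplus\langle6\rangle\\
C_4&2&1&U(4)\oplus\langle12\rangle&\Di_{12}&6&1&I(6)\oplus\langle4\rangle\\
C_6&6&1&U(6)\oplus\langle2\rangle&\Al_4&6&1&I(6)\oplus\langle4\rangle\\
\Sy_3&3&1&U(6)\oplus\langle8\rangle&\Sy_4&12&1&I(12)\oplus\langle2\rangle\\\hline
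\end{array}
\]
\caption{The finite symplectic groups of a generic $Y_k$}\label{T1}
\end{table}

The two entries with $G=C_2$ are the surfaces $K_k$ and $S_k$ of \cite{BL}, and the entry with $G=C_3$ is the surface of \cite{BL1}. Our proof uses no Weierstrass equation, and it applies when $12$ is replaced by any positive even number.

\begin{theorem}\label{th2}
Let $d\ge1$ and let $X$ be a projective $K3$ surface with $T_X=U\oplus\langle2d\rangle$.
\begin{enumerate}
\item The conjugacy classes of non-trivial finite symplectic subgroups of $\Aut(X)$ are given by those rows of Table \ref{T2} whose condition is satisfied by $d$.
\item If such a group $G$ has order $g$, then
\[
T_{X_G}\simeq
\begin{cases}
U(g)\oplus\langle2dg/h^2\rangle&\text{if $G$ has no subgroup isomorphic to $V$,}\\
I(g/2)\oplus\langle2dg/h^2\rangle&\text{otherwise.}
\end{cases}
\]
Two groups in the same case and with the same $g$ and $h$ give isomorphic surfaces $X_G$.
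\item Every non-trivial symplectic automorphism of finite order of $X$ is the translation by a torsion section of an elliptic fibration.
\end{enumerate}
\end{theorem}

\begin{table}[ht]\footnotesize
\[
\begin{array}{|c|l|c|c|}\hline
G&\text{condition}&h&\text{classes}\\\hline
C_2&\text{none}&1&1\\
&2\mid d&2&1\\\hline
C_3&\text{none}&\gcd(3,d)&1\\\hline
C_4&d\equiv2,3\bmod4&2&1\\
&4\mid d&4&1\\\hline
C_5,\ \Di_{10}&5\mid d&5&1\text{ each}\\\hline
C_6,\ \Di_{12}&6\mid d&6&1\text{ each}\\\hline
\Sy_3&d\not\equiv2\bmod3&\gcd(3,d)&1\\
&d\equiv6,10\bmod12&2\gcd(3,d)&1\\\hline
V&d\equiv2\bmod4&2&2\\
&4\mid d&2&1\\
&d\equiv4\bmod8&4&1\\\hline
\Di_8&2\mid d,\ d\not\equiv14\bmod16&4&1\\
&d\equiv14\bmod16&4&2\\\hline
\Al_4&2\mid d,\ 8\nmid d,\ 9\nmid d&\gcd(12,d)&1\\\hline
\Sy_4&d=2m,\ m\text{ a square neither mod $8$ nor mod $9$}&4\gcd(3,d)&\nu(m)\\\hline
\Al_5&d=10m\text{ or }30m,\text{ all primes of $m$ are $1$ mod $3$}&10\gcd(3,d)&\lceil2^{t-1}\rceil\\\hline
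\end{array}
\]
\caption{The finite symplectic groups when $T_X=U\oplus\langle2d\rangle$}\label{T2}
\end{table}

In Table \ref{T2}, $t$ is the number of distinct primes dividing $m$, and
\[\nu(m)=\tfrac12\bigl(|\mathcal C|+\varepsilon\,|\mathcal C[2]|\bigr),\qquad\mathcal C=\operatorname{Pic}\Z[\tfrac16,\sqrt m].\]
Here $\varepsilon=1$ if there is $n\in\{\pm1,\pm2,\pm3,\pm6\}$ such that the quaternion algebra $(m,n)_\Q$ has discriminant $6$ and $n$ is a square modulo every prime $p\ge5$ dividing $m$. Otherwise $\varepsilon=0$. In particular the number of $K3$ quotients is bounded independently of $d$, while the number of conjugacy classes is not.

In Section 2 we turn conjugacy classes into orbits of primitive vectors, and in Section 3 we count these orbits group by group. Section 4 computes the transcendental lattices of the quotients. Theorems \ref{th2} and \ref{th1} are proved in Sections 5 and 6. Section 7 extends the relation by Jacobian fibrations between $K_k$ and $S_k$ found in \cite{BL}. The only machine computations we rely on are the published ones of \cite{Ha} and \cite{HM}.

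\section{Finite symplectic groups of the family}

\subsection{Discriminant forms}
Root lattices are negative definite, and $e,f$ is the standard basis of $U$. For an even lattice $N$ we put $A_N=N^*/N$, with discriminant form $q_N:A_N\to\Q/2\Z$. The minimal number of generators of $A_N$ is $l(N)$, and that of its $p$-part is $l_p(N)$.

\begin{lemma}[{\cite[Theorem 1.14.2]{Nik}}]\label{nik}
Let $N$ be even and indefinite, of rank $r\ge3$. Suppose that $r\ge l_p(N)+2$ for all odd $p$, and that either $r\ge l_2(N)+2$ or $U(2)$ is an orthogonal summand of $N$. Then $N$ is unique in its genus and $O(N)\to O(A_N)$ is onto.

Consequently, an isometry $S\to S'$ between primitive sublattices of an even unimodular lattice extends to that lattice as soon as $S^\perp$ satisfies these hypotheses.
\end{lemma}

\begin{lemma}[Eichler]\label{eich}
Let $N=U^2\oplus R$ be even and let $r\in\Q$. Reduction modulo $N$ is a bijection from the $O(N)$-orbits of primitive vectors of $N^*$ of square $r$ to the $O(A_N)$-orbits of elements $x$ with $q_N(x)\equiv r$.
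\end{lemma}

\begin{proof}
Injectivity follows from Eichler's criterion \cite[Proposition 3.3]{GHS} and Lemma \ref{nik}. For surjectivity use the vectors $e+jf+\rho$ with $j\in\Z$ and $\rho\in R^*$.
\end{proof}

Taking $R=0$, we see that every vector of $U^2$ is orthogonal to a copy of $U$ in $U^2$.

\subsection{The groups and their invariant lattices}
Let $G$ be a finite symplectic group of a $K3$ surface $X$. Put $L=H^2(X,\Z)^G$ and $\Omega=L^\perp$. We use the following facts from \cite{N1} and \cite[\S2]{Ha}.
\begin{itemize}
\item We have $T_X\subset L$, and $\Omega$ is negative definite without roots. Conversely, every action on the $K3$ lattice with such an $\Omega$ comes from a symplectic action.
\item The rank of $L$ depends only on the abstract group $G$.
\item The group $\overline G=\ker(O(\Omega)\to O(A_\Omega))$ contains $G$ and acts symplectically on $X$, with the same invariant lattice $L$.
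\end{itemize}

We call a group \emph{polyhedral} if it occurs in Table \ref{T3}. These are the non-trivial finite subgroups of $SO(3)$ whose elements have order at most $6$.

\begin{table}[ht]\footnotesize
\[
\begin{array}{|c|c|c|c|c|}\hline
G&\text{no.\ in \cite{HM}}&\operatorname{rk}\Omega&q_\Omega&P_G\\\hline
C_2&2&8&2_{II}^{+8}&U(2)^2\oplus D_4^2\\
C_3&4&12&3^{+6}&U(3)^2\oplus A_2^2\\
C_4&9&14&2_2^{+2}4_{II}^{+4}&U(4)^2\oplus A_1^2\\
C_5,\ \Di_{10}&20&16&5^{+4}&U(5)^2\\
C_6,\ \Di_{12}&18&16&2_{II}^{+4}3^{+4}&U(6)^2\\
\Sy_3&7&14&2_{II}^{-2}3^{+5}&U(3)^2\oplus A_2(2)\\
V&3&12&2_{II}^{-6}4_{II}^{-2}&U(2)^2\oplus D_4(2)\\
\Di_8&13&15&4_1^{+5}&U(4)^2\oplus\langle-4\rangle\\
\Al_4&19&16&2_{II}^{-2}4_{II}^{-2}3^{+2}&A_2(-2)\oplus A_2(4)\\
\Sy_4&29&17&4_3^{+3}3^{+2}&A_2(-4)\oplus\langle-12\rangle\\
\Al_5&44&18&2_{II}^{-2}3^{+1}5^{-2}&A_2(-10)\\\hline
\end{array}
\]
\caption{Polyhedral groups, with $q_\Omega$ in the notation of \cite{Co}}\label{T3}
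\end{table}

The next proposition collects what we need from the known classification.

\begin{proposition}\label{groups}
\begin{enumerate}
\item If $U\subset T_X$ and $G\ne1$, then $G$ is polyhedral.
\item For every symplectic action of a polyhedral group we have $L\simeq U\oplus P_G$, and the complement of any copy of $U$ in $L$ is isometric to $P_G$. Moreover $\overline G=G$, except that $\overline{C_5}=\Di_{10}$ and $\overline{C_6}=\Di_{12}$.
\item If $G\ne V$ is polyhedral, then $O(\Omega)\to O(A_\Omega)$ is onto.
\end{enumerate}
\end{proposition}

\begin{proof}
The lattice $\Omega(-1)$ is the orthogonal complement of a fixed-point sublattice of the Leech lattice, with pointwise stabiliser $\overline G$; see \cite{GHV} and \cite[\S\S1--2]{HM}. This fixed-point lattice has rank $\operatorname{rk}L+2$ and discriminant form $q_\Omega$.

Suppose $U\subset L$. Then $\operatorname{rk}L\ge4$ and $l(\Omega)=l(L)\le\operatorname{rk}L-2$. So the fixed-point lattice has rank at least $6$, and its invariant $\alpha=\operatorname{rk}-l$ is at least $4$. In \cite[Table 1]{HM} the non-trivial entries with these properties are the eleven of Table \ref{T3}. Their stabilisers are the polyhedral groups other than $C_5$ and $C_6$. This proves (1). The column $\overline i_G$ of the same table is the index of the image of $O(\Omega)$ in $O(A_\Omega)$. It equals $1$ for all these entries except no.\ 3.

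In each row $P_G$ has signature $(2,18-\operatorname{rk}\Omega)$ and discriminant form $-q_\Omega$. Gluing $U\oplus P_G$ to $\Omega$ therefore gives a symplectic action on the $K3$ lattice. The subgroups $C_5\subset\Di_{10}$ and $C_6\subset\Di_{12}$ also have coinvariant lattices of rank $16$, hence the same $L$ (compare \cite{Ga}). By the main theorem of \cite{Ha}, the symplectic action of a polyhedral group on the $K3$ lattice is unique up to isomorphism.

It remains to see that $P_G$ is unique in its genus. This is clear for $\Al_5$. In the other cases $P_G$ is indefinite of rank $r\ge3$. After dividing its Gram matrix by the gcd of the entries, we have $4^{[r/2]}|\det|<5^{r(r-1)/2}$, so \cite[Chapter 15, Theorem 21]{Co} applies.
\end{proof}

\subsection{From groups to vectors}
For each polyhedral $G$, fix a copy $\Lambda\supset U\oplus P_G\oplus\Omega$ of the $K3$ lattice with its action. Let $\Gamma_G\subset O(P_G)$ consist of the isometries whose action on $A_{P_G}\simeq A_\Omega$ is induced by an isometry of $\Omega$. Thus $\Gamma_G=O(P_G)$ for $G\ne V$.

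The following use of the Torelli theorem is analogous to Ohashi's for Enriques involutions \cite{O}.

\begin{proposition}\label{orbits}
Let $X$ be projective with $T_X=U\oplus\Z v$ and $v^2=2d$. The conjugacy classes of symplectic subgroups of $\Aut(X)$ isomorphic to $G$ correspond bijectively to the $\Gamma_G$-orbits of primitive vectors $v_0\in P_G$ of square $2d$. Under this bijection $v_0\cdot P_G=h\Z$.
\end{proposition}

\begin{proof}
Every isometry of $\Lambda$ preserving $\Omega$ normalises $\overline G$, hence also its characteristic subgroup $G$.

Given a subgroup $G_1\simeq G$ of $\Aut(X)$, choose an isometry $\mu:H^2(X,\Z)\to\Lambda$ carrying $G_1$ to $G$. By Proposition \ref{groups}(2), some isometry of $U\oplus P_G$ transforms $\mu|_U$ into the identity. If $G\ne V$, it extends to $\Lambda$. If $G=V$, it extends after composition with an element of $O(P_G)$, by Lemma \ref{nik}. So we may assume $\mu|_U=\mathrm{id}$, and then $v_0=\mu(v)$ is well defined modulo $\Gamma_G$. As $T_X$ has odd rank, automorphisms of $X$ act on it by $\pm1$. Hence conjugate groups give the same orbit.

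Suppose $G_1$ and $G_2$ give the same orbit. Then $\phi G_1\phi^{-1}=G_2$ for an isometry $\phi$ of $H^2(X,\Z)$ which is the identity on $T_X$. One of $\pm\phi$ preserves the positive cone. By the Torelli theorem it lies in $\mathcal W\rtimes\Aut(X)$, where $\mathcal W$ is the Weyl group of $NS(X)$. Projecting to $\Aut(X)$ shows that $G_1$ and $G_2$ are conjugate.

Finally, let $v_0$ be given. By Lemma \ref{nik} there is an isometry $\mu:H^2(X,\Z)\to\Lambda$ with $\mu|_U=\mathrm{id}$ and $\mu(v)=v_0$. The group $\mu^{-1}G\mu$ acts trivially on $T_X$. Its invariant lattice in $NS(X)$ contains a positive vector. It is orthogonal to no root of $NS(X)$, since such a root would lie in $\mu^{-1}\Omega$. So the group fixes an interior point of a Weyl chamber. After composing $\mu$ with an element of $\mathcal W$, it fixes an ample class, and is then a group of automorphisms.
\end{proof}

\section{Orbits of primitive vectors for all the groups}\label{count}

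In this section $P=P_G$, and $v\in P$ is primitive with $v^2=2d$ and $v\cdot P=h\Z$. Thus $v/h$ is primitive in $P^*$, and its class in $A_P$ has order $h$. We identify $A_2$ with the Eisenstein integers $\Z[\omega]$, so that $a$ has square $-2|a|^2$.

\subsection{The groups $C_n$, $\Di_{10}$ and $\Di_{12}$}
Here $P=U(n)^2\oplus R_n$, with $R_n=D_4^2,\,A_2^2,\,A_1^2,\,0,\,0$ for $n=2,\dots,6$. Since $R_n^*(n)\simeq R_n$, the lattice $N=P^*(n)$ is isometric to $U^2\oplus R_n$. We have $O(N)=O(P)$ and $N^*=\frac1nP$.

The vector $v/n$ is primitive in $N^*$, of square $2d/n$, and its class has order $n/h$. By Lemma \ref{eich} we must count the orbits of elements $x\in A_{R_n}$ with $q(x)\equiv2d/n$.
\begin{itemize}
\item For $n=2$, Witt's theorem gives three orbits: zero, the non-zero isotropic elements and the non-isotropic elements. The first two occur for $d$ even, the last for $d$ odd.
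\item For $n=3$ we have an anisotropic plane over $\mathbb F_3$. There is one orbit for each value of $q$, and $x=0$ if and only if $3\mid d$.
\item For $n=4$ there are three orbits, with $q=0,-\frac12,-1$ and orders $1,2,2$. They correspond to $d\equiv0,3,2\bmod4$.
\item For $n=5,6$ the only element is $x=0$, and the condition is $n\mid d$.
\end{itemize}

\subsection{The group $\Sy_3$}
Write $v=u+a$ with $u\in U(3)^2$ and $a\in A_2(2)$. If $u^2=6s$, then $d=3s-2|a|^2$, so $d\not\equiv2\bmod3$. Write $h=h_2h_3$ with $h_2\mid2$ and $h_3\mid3$.

We have $h_3=3$ if and only if $3$ divides $|a|^2$, that is $3\mid d$. We have $h_2=2$ if and only if $u$ is divisible by $2$. In that case $|a|^2$ is odd, so $d\equiv2\bmod4$. All these possibilities are realised by $u=h_2(e+jf)$ and $|a|^2\in\{1,3\}$.

For uniqueness put $N=(P^*\cap\frac13P)(3)\simeq U^2\oplus A_2(2)$. Then $N^*=P^*+\frac13P$ and $P=N\cap3N^*$, so $O(N)=O(P)$. The vector $v/(3h_2)$ is primitive in $N^*$, and its class has order $3h_2/h_3$. The group $O(A_2)$ is transitive on the elements of given order in $A_N\simeq(\Z/2)^2\times\Z/3$. By Lemma \ref{eich}, $d$ and $h$ determine the orbit.

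\subsection{The group $V$}\label{klein}
Here $P=K(2)$ with $K=U^2\oplus D_4$, so $d$ is even and $h\in\{2,4\}$. Let $x\in A_P\simeq A_\Omega$ be the class of $v/h$.

The lattice $v^\perp\subset P$ has rank $7$ and a summand $U(2)$, and $l_p(v^\perp)\le1$ for odd $p$. The primitive closure of $\Z v\oplus\Omega$ in $U^\perp\subset\Lambda$ is determined by $d$ and $x$. By Lemma \ref{nik}, two vectors of square $2d$ are therefore $\Gamma_V$-equivalent if and only if their classes $x$ are $O(\Omega)$-equivalent.

To find these orbits we need a model of $\Omega$, a lattice first computed in \cite{GS}. Write $\bar y$ for the class of $y\in D_4^*$ modulo $D_4$. We claim that
\[\Omega=\{(y_1,y_2,y_3)\in(D_4^*)^3:\ \bar y_1+\bar y_2+\bar y_3=0\},\quad\text{with square }2\textstyle\sum y_i^2,\]
where the involution $\iota_i\in V$ changes the signs of the two coordinates other than $y_i$. Indeed this lattice is even, without roots, and its dual is $\frac12\mathcal Y$, where
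\[\mathcal Y=\{y\in(D_4^*)^3:\ \bar y_1=\bar y_2=\bar y_3\}.\]
So $V$ acts trivially on the discriminant group $\mathcal Y/2\Omega\simeq(\Z/2)^6\times(\Z/4)^2$. As $8<22-12$, the lattice embeds primitively in the $K3$ lattice \cite[Corollary 1.12.3]{Nik}. The action extends, and the claim follows from the uniqueness of the action of $V$.

The group $O(\Omega)$ contains the three Weyl groups $W(D_4)$, the permutations of the $y_i$ and the diagonal copy of $O(D_4)$. Represent $x$ by $y/2$ with $y\in\mathcal Y$, so that $q_\Omega(x)=\frac12\sum y_i^2$.

\emph{Case $h=2$.} Since $P\subset2P^*$, the element $x$ has order $2$ and is not divisible by $2$. This means that $y\in D_4^3$ and $y\notin(2D_4^*)^3$. Let $w\ge1$ be the number of indices $i$ with $y_i\notin2D_4^*$; we call it the weight of $x$.

Every class of $D_4/2D_4$ outside $2D_4^*$ contains a root. So, modulo $2\Omega$, we can arrange that $w$ coordinates of $y$ are roots and the others vanish. Hence there is one orbit for each weight, and the value of $q_\Omega(x)$ gives $w\equiv d/2\bmod2$.

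Conversely, let $x$ have weight $w\equiv d/2\bmod 2$. It is the class of $v'/2$ for some $v'\in K$ which is primitive in $K^*$. By Lemma \ref{eich}, $v'=e+jf$ in a suitable hyperbolic plane of $K$, and $j\equiv d/2\bmod 2$. Then $v=e+\frac d2f$ has class $x$. So there are two orbits if $d\equiv2\bmod4$, and one if $4\mid d$.

\emph{Case $h=4$.} Now $\bar y_i\ne0$. By triality we may assume that each $y_i\in\Z^4$ has an odd coordinate sum. Modulo $2D_4$ such vectors form two $W(D_4)$-orbits, according as one or three coordinates are odd.

Adding $(1,1,1,1)$ exchanges these two orbits, and doing so for two of the $y_i$ does not change $x$. So the orbit of $x$ depends only on the odd number $\sum y_i^2$ modulo $4$, that is on $q_\Omega(x)\equiv-d/8$. Thus $d\equiv4\bmod8$ and there is at most one orbit. It is realised by $v=2(e+jf)+(2,0,0,0)$, for which $d=8j-4$.

\begin{remark}\label{types}
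Suppose $h=2$. Then $h(\langle\iota_i\rangle)=2$ if and only if $v/2$ is the projection of a vector of $\Lambda$ to the invariant space of $\iota_i$. This happens exactly when $x$ has a representative with $y_i=0$. So $w$ of the three involutions have $h=1$, and the others have $h=2$.
\end{remark}

\subsection{The group $\Di_8$}
The lattice $P(1/4)$ is odd unimodular of signature $(2,3)$, and $v$ has square $d/2$ in it. So $d$ is even and $h=4$. By Wall \cite{Wa}, the orbit of a primitive vector of this lattice is determined by its square and by whether it is characteristic. In $U^2\oplus\langle-1\rangle$, the non-characteristic primitive vectors represent every integer. The characteristic ones represent exactly the integers congruent to $7$ modulo $8$. This gives a second orbit when $d\equiv14\bmod16$.

\subsection{The group $\Al_4$}
Let $B=\Q(\omega)\oplus\Q(\omega)\mathbf j$, with $\mathbf j^2=2$, be the quaternion algebra of discriminant $6$. The order $\OO=\Z[\omega]\oplus\Z[\omega]\mathbf j$ is maximal, and $\nrd(a+b\mathbf j)=|a|^2-2|b|^2$. So $P$ is $\OO$ with the form $4\nrd$, and $d=2m$ with $m=\nrd(v)$.

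Since $B$ is indefinite, the right ideals of $\OO$ are principal and the maximal orders are conjugate. Moreover the group $\OO^1$ of elements of norm $1$ is dense in $\prod_p\OO_p^1$. For these facts see \cite[Chapter III]{Vi}.

For $p=2,3$, a right ideal of $\OO_p$ is determined by its norm, and $p$ divides $v$ if and only if $p^2\mid m$. Thus $4\nmid m$ and $9\nmid m$. For $p\ge5$, the primitive right ideals of norm $p^a$ correspond to the sublattices of $\Z_p^2$ with quotient $\Z/p^a$. These are permuted transitively by $\OO_p^1=SL_2(\Z_p)$.

Hence, if $4\nmid m$ and $9\nmid m$, primitive right ideals of norm $m$ exist and form one orbit under left multiplication by $\OO^1$. Each has a generator of norm $m$, because $\nrd(1+\mathbf j)=-1$. This generator is unique up to right multiplication by $\OO^1$. So there is exactly one orbit of vectors $v$. The dual of $\OO$ for the trace form is the inverse of the two-sided ideal of norm $6$, whence $h=2\gcd(6,m)$.

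\subsection{The group $\Sy_4$}
Now $P$ is the trace zero part $\Z\sqrt{-3}\oplus\Z[\omega]\mathbf j$ of $\OO$, with the form $-4\nrd$. For $v=c\sqrt{-3}+b\mathbf j$ we get $d=2m$ with $m=2|b|^2-3c^2$, and $h=4\gcd(3,m)$.

An isometry of $P$ of determinant $1$ is the conjugation by an element of $B^\times$. That element normalises $\OO$, since $\OO_p=\Z_p\oplus P_p$ for $p\ge5$, while $\OO_2$ and $\OO_3$ are the only maximal orders at $2$ and $3$. So we must count the $B^\times$-conjugacy classes of pairs $(\OO',\pm v)$, where $\OO'$ is a maximal order and $v$ is a primitive element of $\OO'$ of trace $0$ and norm $-m$.

If such a pair exists, then $4\nmid m$, $9\nmid m$, and $m$ is a square neither in $\Q_2$ nor in $\Q_3$. This is the condition of Table \ref{T2}; assume it from now on. Then $F=\Q(\sqrt m)$ embeds in $B$, and by the Skolem-Noether theorem we may fix $v=\sqrt m$. The stabiliser of $\pm v$ is $F^\times\cup F^\times\tau$, where $\tau$ anticommutes with $v$.

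For $p\ge5$ identify $B_p$ with $\End_{\Q_p}(F_p)$, and put $R_p=\Z_p[v]$. The element $v$ is primitive in the maximal order $\End(J)$ if and only if the lattice $J\subset F_p$ has multiplier ring $R_p$. This means that $J=aR_p$ with $a\in F_p^\times$. Hence the restricted product of the groups $F_p^\times/\Q_p^\times R_p^\times$, for $p\ge5$, acts simply transitively on the possible orders $\OO'$. Modulo $F^\times$ these orders form a torsor under $\mathcal C=\operatorname{Pic}\Z[\frac16,\sqrt m]$.

On this torsor $\tau$ acts as an involution, and $\tau(c\cdot\OO')=c^{-1}\cdot\tau(\OO')$ for $c\in\mathcal C$. So its fixed set is either empty or has $|\mathcal C[2]|$ elements.

A fixed point exists if and only if some $\tau'\in F^\times\tau$ normalises one of the orders $\OO'$. The norm of such a $\tau'$ has even valuation at every $p\ge5$. After scaling by $\Q^\times$, the number $n=-\nrd(\tau')$ is therefore a divisor of $6$. An element of $F^\times\tau$ of norm $-n$ exists exactly when $B\simeq(m,n)_\Q$.

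Such an element acts on $F_p$ by $a\mapsto u\bar a$, with $u\bar u=n$. It normalises $\End(aR_p)$ if and only if $u\bar a/a\in R_p^\times$. By Hilbert's Theorem 90, a suitable $a$ exists if and only if $n$ is a norm from $R_p^\times$. This is automatic if $p\nmid m$. If $p\mid m$, it says that $n$ is a square modulo $p$. For almost all $p$ the order $\OO_p$ itself is suitable, so the local choices define a global order.

Thus $\tau$ has $\varepsilon|\mathcal C[2]|$ fixed points, and the number of orbits is $\nu(m)$.

\subsection{The group $\Al_5$}
Here $v\in\Z[\omega]$, $d=10|v|^2$ and $h=10\gcd(3,d)$. The norms of the primitive Eisenstein integers are the numbers $m$ and $3m$ in which all primes of $m$ are $1$ modulo $3$. Each is the norm of $2^t$ primitive elements up to units. The group $O(P)$ is generated by the units and complex conjugation, which pairs off these $2^t$ classes when $t\ge1$. So there are $\lceil2^{t-1}\rceil$ orbits.

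\section{Transcendental lattices of the quotients}

\subsection{Background}
Let $G$ be a finite symplectic group of order $g$ of a projective $K3$ surface $X$. The following description goes back to Nikulin \cite{N1} and, for general $G$, to Whitcher \cite{Wh}.

Let $X^\circ$ be the complement of the finitely many points with non-trivial stabiliser. It is simply connected, and $H_2(X^\circ,\Z)=H_2(X,\Z)$. The quotient $X^\circ/G$ is the complement in $X_G$ of the exceptional locus $E$. Since $H^1(E,\Z)=0$, duality identifies $H_2(X^\circ/G,\Z)$ with the lattice $W_G\subset H^2(X_G,\Z)$ orthogonal to the components of $E$. Hopf's exact sequence for the covering $\pi:X^\circ\to X^\circ/G$ reads
\[H_2(X,\Z)\xrightarrow{\ \pi_*\ }W_G\longrightarrow H_2(G,\Z)\longrightarrow0 .\]

We have $\pi_*a\cdot\pi_*b=\sum_{\sigma\in G}a\cdot\sigma b$. So we may identify $W_G\otimes\Q$ with $L\otimes\Q$ as Hodge structures, the form being multiplied by $g$. Then $\pi_*$ becomes the orthogonal projection, whose image is $L^*$. Therefore
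\begin{equation}\label{W}
L^*\subset W_G\subset L\otimes\Q,\qquad W_G/L^*\simeq H_2(G,\Z),\qquad T_{X_G}=\bigl(W_G\cap(T_X\otimes\Q)\bigr)(g).
\end{equation}

\subsection{Polyhedral groups}
We now locate the overlattice $W_G$. For $G=V$ the maps induced in cohomology by the quotient have also been described by Piroddi \cite{Pi}. The next statement makes no assumption on $T_X$.

\begin{theorem}\label{quot}
Let $G$ be polyhedral, and write $L=U\oplus P_G$ in any way. If $G$ has no subgroup isomorphic to $V$, then $W_G=U\oplus P_G^*$. Otherwise
\[W_G=\Bigl(U+\Z\,\frac{e+f}2\Bigr)\oplus P_G^* .\]
\end{theorem}

\begin{proof}
The Schur multiplier $H_2(G,\Z)$ is trivial for $C_n$, $\Sy_3$ and $\Di_{10}$. It has order $2$ for the other polyhedral groups, which are those containing $V$. By \eqref{W} it suffices to show that $\frac12(e+f)\in W_G$ when $V\subset G$.

The map $X^\circ/V\to X^\circ/G$ sends $W_V$ into $W_G$ by orthogonal projection, and this projection fixes $e$ and $f$. So we may assume $G=V$. Put $P=P_V$.

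Each involution has eight fixed points, and no point is fixed by $V$. Hence $E$ consists of twelve disjoint curves. Let $M$ be the primitive closure of their span, so that $A_1^{12}\subset M\subset M^*\subset\frac12A_1^{12}$. An even set of disjoint smooth rational curves has $0$, $8$ or $16$ elements \cite{N2}, so the half sum of all twelve curves is not in $M$. Consequently $M^*$ contains the half sum of an odd number of them, whose square is not an integer. Since $W_V(4)=M^\perp$, the discriminant group of $W_V(4)$ is killed by $2$, and its discriminant form takes a non-integral value.

Write $W_V=L^*+\Z\,\frac12(u+y)$ with $u\in U$ and $y\in P^*$. The dual of $W_V(4)$ is $\frac14L_0$, where
\[L_0=\{\lambda\in L:\ \lambda\cdot(u+y)\in2\Z\}\]
has index $2$ in $L$. The first property above says that $L_0\subset2W_V$. Hence $L_0\subset(2U+\Z u)\oplus P$. Comparing indices, we find that $u\notin2U$ and that this inclusion is an equality. So $P\subset L_0$, that is $y\in2P^*$, and $W_V=(U+\Z\frac u2)\oplus P^*$.

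If $u\equiv e$ or $f\bmod2U$, then $W_V(4)\simeq U(2)^3\oplus D_4$. The discriminant form of this lattice takes only integral values, a contradiction. Thus $u\equiv e+f$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Part (1) follows from Propositions \ref{groups} and \ref{orbits} and the counts of Section \ref{count}.

For (2), apply Theorem \ref{quot} with the plane $U\subset T_X$. We have $P_G^*\cap\Q v=\Z\,v/h$. So, as a subgroup of $T_X\otimes\Q$, the lattice $T_{X_G}$ is
\begin{equation}\label{T}
U\oplus\Z\frac vh\qquad\text{or}\qquad\Z\frac{e+f}2\oplus\Z\frac{e-f}2\oplus\Z\frac vh,
\end{equation}
with the form multiplied by $g$. This gives the stated lattices together with their Hodge structures. By Lemma \ref{nik} and the Torelli theorem, a $K3$ surface of Picard number $19$ is determined by these data.

For (3), let $G$ be cyclic of order $n$. Since $P_G=U(n)^2\oplus R_n$, the vector $v$ is orthogonal to a summand $U(n)$ of $P_G$. Let $e',f'$ be a standard basis of this summand, with $e'$ in the closure of the positive cone. These are invariant algebraic classes, and $e'/n,\,f'/n\in L^*$.

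We first make $e'$ nef. Some element of $\mathcal W$ does so \cite[Chapter 8]{Hu}, so only finitely many effective roots are negative on $e'$. Let $a$ be an invariant ample class. For small $s>0$ the classes $e'+sa$ lie in a single Weyl chamber, which is stable under $G$. The unique element of $\mathcal W$ sending this chamber to the ample cone therefore commutes with $G$. Applying it to $e'$ and $f'$, we may assume that $e'$ is nef.

Now $e'$ is the fibre class of a genus one fibration preserved by $G$. A class in $H^2(X,\Z)$ which projects to $f'/n$ is orthogonal to $T_X$ and has degree $1$ on the fibres. So the fibration has a section.

A general fibre lies in $X^\circ$. If its stabiliser has order $n'$, its image in $X_G$ is a smooth curve of genus one with class $e'/n'$. The class of such a curve is primitive \cite[Chapter 2]{Hu}. As $e'/n\in W_G$, we get $n'=n$. So $G$ preserves the general fibre and acts freely on it, hence by translations. \qed

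\section{Proof of Theorem \ref{th1}}

Take $d=6$ in Theorem \ref{th2}. For $\Sy_4$ we have $m=3$. The group $\mathcal C$ is trivial and $n=-1$ shows that $\varepsilon=1$, so $\nu(3)=1$. This gives the $13$ classes and the lattices of Table \ref{T1}.

By Theorem \ref{th2}(2), three pairs of classes have isomorphic quotients: the two classes of $V$, the groups $\Di_{12}$ and $\Al_4$, and the groups $C_6$ and $\Sy_3$ with $h=6$. Ten lattices remain. Their determinants are distinct, except that the absolute values $96$ and $288$ each occur twice. All squares in $U(2)\oplus\langle24\rangle$ and $U(6)\oplus\langle8\rangle$ are divisible by $4$, and this fails in $I(4)\oplus\langle6\rangle$ and $I(12)\oplus\langle2\rangle$. So the ten surfaces are distinct, which proves (1).

For (2), recall that the regular $2$-form of $Y_k$ is the residue of
\[\frac{dx\wedge dy\wedge dz}{xyz\,(x+x^{-1}+y+y^{-1}+z+z^{-1}-k)} .\]
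A substitution permuting and inverting $x,y,z$ multiplies it by the determinant of the corresponding signed permutation matrix. So those of determinant $1$ form a symplectic $\Sy_4$, as observed in \cite{KL}. The fibration $\#20$ has a section of order $6$ \cite[Table 2]{BL}. By Proposition \ref{groups}, the translation lies in a symplectic $\Di_{12}$.

These two groups contain $C_3$, $C_4$, $C_6$, $\Di_8$ and $\Al_4$, each of which has a single class. It remains to find both classes of $C_2$, of $V$ and of $\Sy_3$. For $G'\subset G$, summing a $G'$-invariant class over $G/G'$ gives
\begin{equation}\label{div}
h(G')\mid h(G)\mid[G:G']\,h(G').
\end{equation}
By Remark \ref{types}, the values of $h$ on the three involutions of $V$ are $(1,1,1)$ for one class and $(1,2,2)$ for the other.

The normal subgroup $V$ of $\Sy_4$ has three conjugate involutions, so it is of the first kind. Since $h(C_6)=6$, the central involution of $\Di_{12}$ has $h=2$ by \eqref{div}. Hence a subgroup $V$ of $\Di_{12}$ is of the second kind, and its two non-central involutions have $h=1$ and $h=2$. Together with $C_3$, each of them generates a group $\Sy_3$. By \eqref{div} these two groups have $h=3$ and $h=6$ respectively. \qed

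\section{Quotients and Jacobian fibrations}

Theorem 1.1 of \cite{BL} also states that $K_k$ has genus one fibrations without section whose Jacobian is $S_k$. An argument in the spirit of Keum \cite{K} shows that every fibration of $S_k$ arises in this way, and that two other pairs of quotients are related in the same manner.

\begin{corollary}
Let $X=Y_k$ be generic, and let $(G,G')$ be one of the following pairs:
\begin{itemize}
\item two groups $C_2$, with $h=1$ and $h=2$;
\item a group $C_4$ and a group $V$;
\item two groups $\Sy_3$, with $h=3$ and $h=6$.
\end{itemize}
Then every elliptic fibration with section of $X_{G'}$ is the Jacobian of a genus one fibration without section of $X_G$.
\end{corollary}

\begin{proof}
By \eqref{T}, $T_{X_G}$ is a Hodge sublattice of index $2$ of $T_{X_{G'}}$. So it is the kernel of an element $\beta$ of order $2$ of $\operatorname{Hom}(T_{X_{G'}},\Q/\Z)$. This group is the Tate-Shafarevich group of the given fibration. The torsor attached to $\beta$ is a projective $K3$ surface with transcendental lattice $\ker\beta$; see \cite[Chapters 11 and 16]{Hu}. Its Picard number is $19$, so it is isomorphic to $X_G$.
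\end{proof}

\begin{remark}
Theorem \ref{quot} also gives the quotient of a member of Picard number $20$ by any polyhedral symplectic group. We do not classify the finite groups of these members, and Table \ref{T1} does not remain complete for them. For instance $Y_2$ has a torsion section of order $8$ \cite[\S6]{BL}.
\end{remark}

\end{document}
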